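# Strontium on Si(001) at finite temperature: exact results for a first-principles lattice model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature thermodynamics of strontium on the stoichiometric Si(001) surface up to half a monolayer (ML). The building rules of Ashman, Först, Schwarz and Blöchl are shown to define a hard-square lattice gas, whose interactions we take from their published energies. For this model we obtain the free energy at every coverage in closed form, to first order in temperature. We prove that the range from 1/4 to 1/2 ML, previously described as disordered, has c(4×2) long-range order at low positive temperature. At 1/6 and 1/4 ML the Sr chains are neither straight nor zig-zag. As the temperature tends to zero they turn with probability 1/2 + 2/π², and the only superstructure Bragg spots that survive are the c(4×2) spots at 1/4 ML.

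## I. INTRODUCTION

The growth of SrTiO₃ on silicon begins with a submonolayer of strontium [1]. This layer is the template for the oxide, and its diffraction pattern is used to monitor the deposition. It is therefore important to know which order it develops at a given coverage.

Ashman, Först, Schwarz and Blöchl (AFSB) [2] compared periodic structures using density functional theory. Their zero-temperature diagram has phases at 1/6, 1/4 and 1/2 ML, and two more at higher coverage. They noted that Sr chains bend at almost no cost and left the range below 1/6 ML partly open. Between 1/4 and 1/2 ML they predicted nearly random double vacancies.

Reiner et al. [3] later showed that Sr displaces top-layer silicon at high temperature, and that this reaction is suppressed at low temperature. Garrity and Ismail-Beigi [4] added the resulting silicon-deficient (2×3) structure to the phase diagram. Its equilibrium with a disordered lattice gas has been calculated and measured [5]. For the stoichiometric surface, which is the one reached at low temperature, we know of no exact treatment of thermal fluctuations. The difficulty is that there are infinitely many ground states, so that no list of supercells determines the thermal state.

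In this work we sum over all structures allowed by the rules of AFSB. This yields the entropy, the adsorption isotherms and the chain statistics, and it reveals an ordered phase missing from their diagram. No new electronic structure calculations are used. The results are proved for the model of Sec. II, whose physical limits are discussed in Sec. VII.

Our tools have well-known origins. Meandering walls have long been treated as fermions [6,7], also with extended hard cores [8]. Fermionic behavior of kinks like those of Sec. V is known in the asymmetric clock model [9] and in the anisotropic triangular Ising model [10]. The proof of order uses the chessboard estimate [11], which Hadas and Peled applied to entropic order of hard particles [12]. Here that estimate is available in one direction only.

## II. DETAILS OF THE MODEL

### A. Building rules

Consider a torus with $N$ dimer rows of $M$ dimers each, separated by $N$ valleys. The dimers lie at integer *levels* $j$, and the Sr sites lie in the valleys at $j+\frac12$. The coverage is $\theta=N_{\rm Sr}/2NM$. A dimer is either filled or buckled. A buckled dimer has one empty dangling bond, or *hole*, which faces one of its two valleys. We impose the rules of AFSB as strict constraints:

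- Each Sr atom fills one dimer.
- No hole is adjacent to a Sr atom.
- Adjacent buckled dimers of a row have their holes on opposite sides.

By the first rule, the number of holes equals the number of vacant Sr sites. By the other two, the holes on one wall of a valley block disjoint pairs of vacant sites. Each wall thus has at most half as many holes as its valley has vacancies. Summing over all walls shows that equality must hold for every wall.

Hence each wall pairs up all vacancies of its valley. If the valley contains Sr, this pairing is unique and the two walls agree. For a Sr-free valley we require agreement as well, which selects the c(4×2) clean surface.

We call a pair of vacancies centered at level $j$ of valley $r$ a *particle*, and write $n_{r,j}=1$. Two particles cannot be nearest neighbors: along a valley they would overlap, and across a row they would put two holes on one dimer. Conversely, every arrangement without nearest neighbors satisfies the rules. **The allowed structures are therefore exactly those of the hard-square lattice gas, at density**

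$$\rho=\tfrac12-\theta .$$

### B. Energies

A *gap* $d$ is the distance between consecutive particles of a valley. It holds $d-2$ Sr atoms. A *contact* is a pair of particles at $(r,j)$ and $(r+1,j\pm1)$. For $N_p$ particles, $N_d$ gaps of length $d$ and $N_c$ contacts we set

$$E=e_hNM+UN_p+V_2N_2+V_3N_3-JN_c. \tag{1}$$

**Table I.** Energies from Table IV of Ref. [2]. We read their Fig. 5(f) as the structure with double vacancies offset by two levels, following their discussion of it.

| Structure | $\theta$ | Gap | Contacts per particle | Energy per Sr (eV) |
|---|---|---|---|---|
| Clean surface | 0 | 2 | 2 | reference, $E=0$ |
| Single chains | 1/6 | 3 | 1 | −1.15 |
| Double chains | 1/4 | 4 | 1 | −1.10 |
| Offset by two | 1/4 | 4 | 0 | −1.06 |
| (2×1) | 1/2 | none | none | −0.92 |

Table I fixes $e_h=-0.92$, $U=1.56$, $V_2=0.44$, $V_3=0.13$ and $J=0.08$ eV. Put $u_2=V_2-J$, $u_3=V_3$, and $u_d=0$ for $d\ge4$. The derivations use only the inequalities

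$$J>0,\qquad u_2>2u_3>0. \tag{2}$$

### C. Thermodynamic limit

Let $\beta=1/k_BT$. We take $M\to\infty$ first, and then $N\to\infty$ along any sequence of powers of two for which the state converges. All strip widths below are also powers of two. The Bragg intensity is

$$I(\mathbf k)=\lim_{R\to\infty}\Big\langle\Big|R^{-2}\sum_{1\le r,j\le R}n_{r,j}\,e^{i(k_xr+k_yj)}\Big|^2\Big\rangle .$$

The partition function is $Z={\rm Tr}\,X^N$, where the valley-to-valley transfer matrix $X$ is symmetric. Let $p_N=\lim_M(NM)^{-1}\ln Z$. For even $K\le N$ we have

$$\|X\|^N\le{\rm Tr}X^N\le({\rm Tr}X^K)^{N/K},\qquad {\rm Tr}X^{2K}\le\|X\|^K\,{\rm Tr}X^K .$$

This gives bounds of the type used in Ref. [13]:

$$2p_{2K}-p_K\le p_N\le p_K. \tag{3}$$

Now divide the torus into strips of $L$ rows, and let $\mathcal E_i$ be an event in strip $i$. Hölder's inequality for the trace of the restricted transfer matrices gives the chessboard estimate

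$$P\Big(\bigcap_i\mathcal E_i\Big)\le\prod_iP(\mathcal E_i^*)^{L/N}. \tag{4}$$

Here $\mathcal E^*$ means that $\mathcal E$ and its mirror image occur alternately in all strips.

We also use the transfer matrix $W$ along the valleys. Its states are the configurations of a *window* of eight consecutive levels. Each step appends a level and carries the weight of the local energy terms that end there. Since empty levels can always be appended, $W$ is primitive. Its largest eigenvalue is $\Lambda=e^{Np_N}$.

## III. STRUCTURES AT ZERO TEMPERATURE

A *segment* is a maximal string of buckled dimers in a row. A *fault* of a row is either a segment of length one, or a filled dimer between two holes that face the same valley.

A segment of length $\ell\ge2$ contains $\ell-1$ contacts and $\ell-2$ gaps of length two. Every particle and every gap belongs to two rows. Summing over rows, with $N_f$ the number of faults, gives

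$$2N_c=2N_p+2N_2-N_f .$$

Let $\mu$ be the Sr chemical potential, and define

$$\nu=J-U-2\mu,\qquad \lambda=\max\Big\{0,\frac\nu4,\frac{\nu-u_3}3,\frac{\nu-u_2}2\Big\}.$$

Up to a constant, $E-\mu N_{\rm Sr}$ then equals

$$H=\sum_{\rm gaps}\epsilon_d+\frac J2N_f,\qquad \epsilon_d=u_d-\nu+\lambda d\ge0, \tag{5}$$

where a valley without particles contributes $\lambda M$. This is a sum of nonnegative *local terms*: $J/2$ for a fault, and $\epsilon_2,\epsilon_3,\epsilon_4,\lambda$ for the valley patterns 101, 1001, 1000, 0000.

**Result 1.** *Among all allowed structures, the lowest energy per dimer $e(\theta)$ is the polygon through the clean surface, single chains, double chains and the (2×1) structure. Its sides correspond to $\nu_1=3u_2-2u_3$, $\nu_2=4u_3$ and $\nu_3=0$, that is, to $\mu_1=-1.15$, $\mu_2=-1.00$ and $\mu_3=-0.74$ eV.*

Indeed $H\ge0$, and for each $\nu$ one of these four structures has $H=0$. The ground states are the fault-free structures whose gaps all have $\epsilon_d=0$. We now list them.

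Suppose first that there are no gaps of length two. Then every segment has length two, so each particle has exactly one contact on each side. The particles form noncrossing *lines*, which step by $\pm1$ from valley to valley. A gap between two lines keeps its parity.

- At $\mu_3$ the lines are arbitrary, subject to gaps $d\ge4$.
- At $\mu_2$ the gaps are 3 or 4, and parity forces all lines to be parallel.
- On the plateaus at 1/6 and 1/4 ML all gaps equal $q=3$ and $q=4$, respectively. Valley $r$ has a phase $\phi_r$ modulo $q$, and the *steps* $\phi_{r+1}-\phi_r=\pm1$ are arbitrary.

At $\mu_1$ the gaps are 2 or 3. Two adjacent filled dimers would force both valleys to have a particle at the preceding level, which is forbidden. A filled dimer therefore lies between two holes, which face opposite valleys. It links a Sr atom at $j-\frac12$ on one side to one at $j+\frac12$ on the other. Each Sr atom touches exactly one filled dimer in each adjacent row. The ground states are thus single Sr chains with steps $\pm1$ and odd spacings of at least three. Conversely, filling the space between any such chains with particles produces no fault.

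## IV. MEANDERING CHAINS BELOW 1/6 ML AND ABOVE 1/4 ML

Define

$$\sigma(x)=\int_0^x\ln\Big(2\cos\frac{\pi t}2\Big)\,dt,\qquad 0\le x\le1 .$$

**Result 2.** *The free energy per dimer is $f=e(\theta)-k_BT\,s(\theta)+o(T)$, with*

$$s(\theta)=\begin{cases}(\frac12-\theta)\,\sigma\big(\frac{4\theta}{1-2\theta}\big),&0<\theta<\frac16,\\[2pt] 0,&\frac16<\theta<\frac14,\\[2pt] \theta\,\sigma\big(\frac{1-2\theta}{2\theta}\big),&\frac14<\theta<\frac12.\end{cases}\tag{6}$$

We first count ground states. Take $n$ nonintersecting walkers with steps $\pm1$ and even separations on a ring of $2m$ sites. They are free fermions [6]: their transfer matrix is the $n$th exterior power of the one-walker matrix, whose singular values are $2\cos(k/2)$ for $m$ equally spaced momenta in $(-\pi,\pi]$. Its norm is the product of the $n$ largest, namely

$$\exp[m\,\sigma(n/m)+o(m)]. \tag{7}$$

At $\mu_1$, deleting one site per Sr chain gives such walkers, with $n=2\theta M$ and $m=\rho M$.

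At $\mu_3$, delete two sites from every even gap and three from every odd gap. This gives $n=\rho M$ and $m=\theta M-n_{\rm odd}/2$. Since $\sigma$ is concave and $\sigma(0)=0$, the exponent in Eq. (7) increases with $m$. It is largest for $n_{\rm odd}=0$.

At $\mu_2$ there are only $2^{O(N+M)}$ ground states. These three counts give the three lines of Eq. (6).

It remains to show that they give the limit $T\to0$, which requires care with boundary conditions [14]. Put $\nu=\nu_i+k_BT\xi$, so that a structure has weight $e^{\xi N_p-\beta H(\nu_i)}$. Restricting $X$ to ground states gives

$$p_N\ge\max_\theta\,[s(\theta)+\xi\rho], \tag{8}$$

with $\theta$ in the corresponding interval.

For the opposite bound, cut the surface into boxes of $R$ valleys and $R^2$ levels. Dropping the constraints and the nonnegative terms that cross the cuts increases $Z$. As $T\to0$ at fixed $R$, only box configurations of zero energy remain, and the local arguments of Sec. III apply to them.

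Every walker that starts more than $2R$ levels from both ends crosses the whole box. The end zones and the endpoints of these walkers allow $2^{O(R^2)}$ choices, and the paths are bounded by Eq. (7). The box partition function is therefore at most $\exp\{R^3\max[s+\xi\rho]+o(R^3)\}$. Hence Eq. (8) becomes an equality as $T\to0$, and a Legendre transformation gives Result 2.

Derivatives of convex functions converge wherever the limit is differentiable. Let $x$ be the argument of $\sigma$ in Eq. (6). Up to $o(T)$, the isotherms are

$$\mu=\mu_1-k_BT\big[(1+\tfrac x2)\sigma'(x)-\tfrac12\sigma(x)\big],\qquad 0<\theta<\tfrac16, \tag{9}$$

$$\mu=\mu_3+\tfrac12k_BT\big[(1+x)\sigma'(x)-\sigma(x)\big],\qquad \tfrac14<\theta<\tfrac12. \tag{10}$$

Both increase strictly with $\theta$, so neither range retains a miscibility gap as $T\to0$. Equation (9) starts at $\mu_{\rm on}=\mu_1-k_BT\ln2$, with the square-root law [7]

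$$\theta\simeq\frac1\pi\sqrt{\frac{\mu-\mu_{\rm on}}{2k_BT}} .$$

## V. THE CHAIN STRUCTURES AT 1/6 AND 1/4 ML

Fix $\mu$ inside the plateau with period $q$. If both neighbors of a valley have phase $\phi$, a local defect can switch that valley from $\phi-1$ to $\phi+1$ (up) or back (down). We call the defects in Table II *flips*.

**Table II.** Flips and their energies.

| $q$ | Gaps inserted | Direction | Energy |
|---|---|---|---|
| 3 | 2 | up | $\epsilon_2$ |
| 3 | 5 | up | $\epsilon_5$ |
| 3 | 4 | down | $\epsilon_4+J$ |
| 4 | 2 | up | $\epsilon_2$ |
| 4 | 6 | up | $\epsilon_6$ |
| 4 | 3, 3 | up | $2\epsilon_3+J$ |

Let $w_+$ and $w_-$ be the summed Boltzmann factors of the up and down flips, and put $w=w_++w_-$. Let $\epsilon_*$ be the lowest flip energy and $\epsilon_0$ the smallest positive local term.

**Result 3.** *As $T\to0$ on either plateau:*

1. *The grand potential per dimer lies below its ground-state value by $k_BT\,[w/(\pi q)+o(w)]$.*
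2. *The positions of the steps $+1$ converge to the determinantal process with kernel $\sin[\pi(r-r')/2]/[\pi(r-r')]$. In particular, consecutive steps differ with probability $\frac12+\frac2{\pi^2}\approx0.703$.*
3. *$I(\mathbf k)\to0$ for every $\mathbf k\ne0$, except $\mathbf k=(\pi,\pi)$ when $q=4$.*

### A. Lowest excitations

Consider a ring of $K$ valleys with $K\epsilon_0>\epsilon_*$. A state of $W$ is *perfect* if it agrees with a ground state. An *excursion* is a path between perfect states that passes through imperfect ones only. We show that an excursion with energy at most $\epsilon_*$ is a single flip.

Call a valley disturbed if it has a gap other than $q$. Some valley is disturbed and, by the choice of $K$, some valley is not. Hence at least two rows lie between a disturbed and an undisturbed valley.

A gap $d=2$ or $d\ge q+2$ already costs at least $\epsilon_*$. It must then be the only defect, with $d=2$ or $d=q+2$ and no fault. This is a flip. Suppose now that no such gap occurs.

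For $q=3$ the disturbing gaps equal 4. Next to an undisturbed valley, such a gap must start at offset $+1$, because offset 0 is forbidden at its end. It leaves a segment of length one. The two rows thus give an energy of at least $\epsilon_4+J$, with equality only for the flip.

For $q=4$ the disturbing gaps equal 3 or 5. The offset from an undisturbed neighbor is odd at both ends of the excursion. There are therefore at least two odd gaps, and between them a particle at even offset, which is a fault. The energy is at least $2\min(\epsilon_3,\epsilon_5)+J$. Since $2\epsilon_5=\epsilon_6$, only the flip (3, 3) can reach $\epsilon_*$.

### B. Free energy

Every imperfect window overlaps a positive local term. An excursion of $n$ steps thus costs at least $cn\epsilon_0$ for a constant $c>0$, and at most $2^{Kn}$ such excursions leave a given state. The total weight of excursions other than flips is therefore $o(w)$.

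The eigenvalue $\Lambda$ is the spectral radius of the first-return matrix on perfect states, in which a path of $n$ steps has the extra factor $\Lambda^{1-n}$. This matrix is a permutation of order $q$, plus the flips, plus $o(w)$. Its $q$th power is $1+G+o(w)$, where $G$ flips any eligible valley with amplitude $w_\pm$.

A flip exchanges two adjacent unequal steps. Regard each step $+1$ as a fermion [15]. The eigenvalues of $G$ on step sequences are then sums of $w_+e^{ik}+w_-e^{-ik}$ over occupied momenta, which have spacing $2\pi/K$. The largest is $w/\sin(\pi/K)$, attained at half filling. Hence

$$p_K=\frac{w}{qK\sin(\pi/K)}+o(w).$$

Inserting this in Eq. (3), and letting first $T\to0$ and then $K\to\infty$, proves part 1.

We shall also need a uniform bound. If $\epsilon_*/\epsilon_0$ stays bounded and $\beta\epsilon_0$ exceeds a large constant, all excursions from a state weigh at most

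$$\sum_n2^{Kn}\min(e^{-\beta\epsilon_*},e^{-c\beta\epsilon_0n})=O(w).$$

Under these conditions Eq. (3) gives, with a fixed constant $C$,

$$p_N\le Cw\qquad(N\ge K). \tag{11}$$

### C. Chain statistics and diffraction

Let $O$ be a function of finitely many consecutive steps, set to zero where the valleys involved are not perfect. Divide the torus into strips of $K$ rows. Let $\Phi$ be the sum of all translates of $O$ that lie within a strip. Jensen's and Hölder's inequalities give

$$e^{tw\langle\Phi\rangle}\le\langle e^{tw\Phi}\rangle\le Z^{-1}({\rm Tr}\,YY^{\rm T})^{N/2K},$$

where $Y$ is the perturbed transfer matrix of one strip.

The last trace describes a ring of $2K$ valleys. The preceding expansion applies to it, with the diagonal term $qtw\sum O$ added to $G$. The leading eigenvalue of this matrix is at most that of its symmetric part. Cutting the two bonds between the halves of the ring bounds it by $w[2g_K(qt)+1]$. Here $g_K(t)$ is the largest eigenvalue of

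$$\tfrac12\sum_r(c_r^\dagger c_{r+1}+{\rm h.c.})+t\sum_rO_r$$

on an open chain of $K$ sites. With $g=\lim g_K/K$, so that $g(0)=1/\pi$, part 1 now gives

$$\limsup_{T\to0}\,t\langle O\rangle\le[g(qt)-g(0)]/q .$$

The function $g(t)$ is the largest mean energy per site of a translation-invariant state. At $t=0$ a maximizer must fill all momenta $|k|<\pi/2$ and no others, which identifies it as the Fermi sea [15]. Thus $g$ is differentiable at zero, and $g'(0)$ is the Fermi-sea average of $O$. Letting $t\to0$ from both sides proves part 2. The turning probability is $2[\frac12-(\frac14-\pi^{-2})]$.

For part 3, the triangle inequality bounds $I(\mathbf k)$ by the same mean square over a fixed $R\times R$ box. This box is perfect with probability tending to one, because the mean of $H$ per site is at most $k_BT\ln2$. Its amplitude is then $O(1/R)$ unless $k_y$ is a multiple of $2\pi/q$. In that case it is $(qR)^{-1}\sum_re^{i(k_xr+k_y\phi_r)}$, up to $O(1/R)$.

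Let $\kappa_a$ be the eigenvalues of the kernel restricted to $r$ sites, and $v_r=\sum_a\kappa_a(1-\kappa_a)$. In the limiting process,

$$|\langle e^{ik_y(\phi_r-\phi_0)}\rangle|^2=\prod_a[1-4\kappa_a(1-\kappa_a)\sin^2k_y]\le e^{-4v_r\sin^2k_y},$$

$$v_r=\frac r4-\frac2{\pi^2}\sum_{{\rm odd}\ d<r}\frac{r-d}{d^2}\ \ge\ \frac2{\pi^2}\sum_{{\rm odd}\ d<r}\frac1d .$$

Since $v_r$ diverges, the bound on $I$ vanishes as $R\to\infty$ unless $k_y=0$, or $k_y=\pi$ and $q=4$. In these two cases the sum over $r$ forces $k_x=k_y$. This proves part 3.

## VI. THE c(4×2) PHASE FROM 1/4 ML TO 1/2 ML

A Bragg spot at $(\pi,\pi)$ means that the particles select one parity of $r+j$. This sublattice has the c(4×2) unit cell.

**Result 4.** *For any $0<\eta<1$ and $\delta>0$ there is a $T_0>0$ such that*

$$I(\pi,\pi)\ge(\tfrac12-\theta)^2-\delta \tag{12}$$

*whenever $0<T<T_0$ and $-(1-\eta)k_BT\ln2\le\nu\le(1-\eta)\nu_2$.*

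By Eq. (10), $\frac12-\theta$ is bounded away from zero on this range. As $\eta$ decreases, the range exhausts the 1/4 ML plateau and all coverages between 1/4 and 1/2 ML. Above 1/4 ML the order is selected by entropy, in the sense of Ref. [16], since odd gaps change the sublattice at no cost in energy.

We use a Peierls argument. Suppose that the plane is divided into good and bad cells with the following properties:

- Each good cell has a definite sublattice, which holds all its particles. Adjacent good cells have the same sublattice.
- Any set $S$ of cells is entirely bad with probability at most $\kappa^{|S|}$.

For small $\kappa$ there is no infinite bad cluster. Two cells are then joined by a good path unless one of them is bad or is enclosed by a bad circuit. At most $n8^n$ circuits of length $n$ enclose a given cell, so the exception has probability $O(\kappa)$ at any distance. Therefore

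$$\langle n_{\mathbf x}n_{\mathbf x'}\rangle\,e^{i(\pi,\pi)\cdot(\mathbf x-\mathbf x')}\ge\langle n_{\mathbf x}n_{\mathbf x'}\rangle-O(\kappa).$$

Averaging over $\mathbf x$ and $\mathbf x'$ gives $I(\pi,\pi)\ge\rho^2-O(\kappa)$. We now construct such cells, first for $\beta\nu\ge\xi_0$ with $\xi_0$ large, and then for $\beta\nu\le\xi_0$.

### A. On and near the plateau

Here $\epsilon_*/\epsilon_0$ is bounded, and $\beta\epsilon_0$ is large if $\xi_0$ and $\beta$ are large. Equation (11) therefore applies.

The cells are the pairs $(r,j)$. A cell is good if valleys $r$ and $r+1$ agree with a $q=4$ ground state on the levels $j-7,\dots,j$. Adjacent good cells share a particle, and hence a sublattice.

A *run* $\gamma$ is a maximal interval of bad cells in a row, together with the contents of their windows and of the two adjoining good windows. Assign to each row its own faults and half of the terms of its two valleys. Each bad window contains a positive term, and each term lies in at most eight windows. The energy of a run thus obeys $E(\gamma)\ge\epsilon_0|\gamma|/16$.

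Prescribe some runs in a row and reflect them into all rows. Each becomes a definite path of $W$, with weight $e^{-\beta NE(\gamma)}$, between two perfect zig-zag states $a$ and $b$. We claim that for some $h$ and a fixed constant $C_1$,

$$(W/\Lambda)^h(a,b)\ge C_1^{-N}. \tag{13}$$

If $b$ is a translate of $a$ along the valleys, at most four steps of zero energy suffice. Otherwise, let every valley of lower phase flip up once, in any of $\lceil1/w\rceil$ periods, and then translate. The flips are independent because the intervening valleys stay perfect. Their total weight is at least one, and $h=O(1/w)$. By Eq. (11), $\Lambda^h\le C_1^N$, which proves the claim.

The probability of the reflected runs is a product of matrix elements of powers of $W/\Lambda$, taken between the leading left and right eigenvectors. Replace the factor of each run by the left side of Eq. (13). The new product is the probability of visiting prescribed states at prescribed levels, and so is at most one. Since $\Lambda\ge1$, the original product is at most $\prod_\gamma(C_1e^{-\beta E(\gamma)})^N$. Equation (4) with $L=1$ now gives, for runs in arbitrary rows,

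$$P(\gamma_1,\dots,\gamma_k)\le\prod_iC_1e^{-\beta\epsilon_0|\gamma_i|/16}.$$

At most $n3^{n+9}$ runs of length $n$ contain a given cell, and runs that cover $S$ have total length at least $|S|$. We extract half of the exponent and sum over all families of runs that meet $S$:

$$P(S\text{ bad})\le e^{-\beta\epsilon_0|S|/32}\exp\Big(|S|\sum_nC_1n3^{n+9}e^{-\beta\epsilon_0n/32}\Big). \tag{14}$$

For large $\beta\epsilon_0$ we may thus take $\kappa=2e^{-\beta\epsilon_0/32}$. We fix $\xi_0$ so large that Eq. (12) follows.

### B. Beyond the plateau

Now $z=e^{\beta\nu}$ lies in a compact subset of $(\frac12,\infty)$. Write the weight of a structure as $z^{N_p}e^{-\beta D}$, with

$$D=u_2N_2+u_3N_3+\tfrac J2N_f .$$

Since $s\simeq\rho\ln2$ for small $\rho$, Eq. (8) gives $p_N\ge p_0>0$ in this normalization, uniformly in $N$, $T$ and $z$.

Call a segment *defective* if its length is not two, or if one of its particles bounds a gap shorter than four. Prescribe defective segments of total length $\ell$ in a row, reflect them into all rows, and remove their $N\ell/2$ particles. This map is injective. It leaves the other segments intact and creates no short gap or fault.

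Each removed segment of length one was a fault. In every other removed segment, at least half of the particles bounded a short gap, and each gap has two ends. Hence $D$ decreases by at least $c_1N\ell$, with $c_1=\min(J/2,u_3/8)$. By Eq. (4), prescribed defective segments of total length $\ell$ in arbitrary rows have probability at most $(\sqrt z\,e^{-c_1\beta})^\ell$. Summing as in Eq. (14), any $k$ given dimers all lie in defective segments with probability at most $(2e^{-c_1\beta/2})^k$ for large $\beta$.

The cells are now $L\times L$ blocks. A block is good if it contains a particle, and all particles in it and in its eight neighbors lie on one sublattice. Let $Q^+$ be the region within distance $5L$ of a block $Q$. A *seam* is a line of particles, joined by segments of length two, such that the gap above each particle is at least five. Every bad block $Q$ has one of three types:

1. A defective segment meets $Q^+$.
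2. $Q$ contains no particle.
3. A seam in $Q^+$ crosses the strip of $L$ rows containing $Q$.

To see this, exclude the first two types. The particles near $Q$ then form noncrossing lines, each on one sublattice, and both sublattices occur. Follow two lines of opposite parity to a boundary valley of the strip. Between them lies an odd gap, which is at least five. The two lines bounding that gap remain consecutive across the strip, and the gap remains odd. The lower line is a seam.

Consider $k$ blocks of type 3 in one strip, with disjoint regions $Q^+$. Fix the two endpoints of each seam, which allows at most $(12L)^2$ choices per block. After reflection into all strips, each seam closes around the torus.

In every valley, delete one empty site above each seam. The gaps remain at least four, and no contact is made or broken, so the weight is unchanged. The operation can be undone, because each line can be traced from its known endpoint. The reflected event therefore has probability at most

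$$\lim_{M\to\infty}Z_{N,M-k}/Z_{N,M}=e^{-kNp_N}\le e^{-kNp_0}.$$

By Eq. (4), each block contributes a factor $e^{-Lp_0}$. For type 2, reflection produces empty bands. Deleting one level from each band gives the same factor.

Finally, any set $S$ of bad blocks contains at least $|S|/432$ blocks of a single type whose block coordinates agree modulo 12. Their regions $Q^+$ are disjoint. Summing over the $3^{|S|}$ assignments of types, we may take

$$\kappa=3\big[(12L)^2\max(e^{-Lp_0},\,2e^{-c_1\beta/2})\big]^{1/432}.$$

This is arbitrarily small if first $L$ and then $\beta$ is chosen large. The proof of Result 4 is complete.

## VII. PHASE DIAGRAM

Table III compares the results with the diagram of AFSB.

**Table III.** The stoichiometric surface below half a monolayer.

| Coverage (ML) | Ref. [2] | Present model at low temperature |
|---|---|---|
| 0 to 1/6 | Random chains, not fully explored | Entropy (6) and isotherm (9) |
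| 1/6 | Partial order, with spots of straight and zig-zag chains | Turning probability 0.703; superstructure Bragg intensities tend to zero |
| 1/6 to 1/4 | Single and double chains | Tie line unchanged to first order in $T$ |
| 1/4 | Double chains, with spots of both chain lattices | c(4×2) long-range order; all other superstructure Bragg intensities tend to zero |
| 1/4 to 1/2 | Nearly random double vacancies | c(4×2) long-range order, entropy (6) and isotherm (10) |

The ordered phase has a distinctive signature. The buckling of a dimer is $n_{r,j}-n_{r+1,j}$, whereas the occupation of a Sr site is $1-n_{r,j}-n_{r,j+1}$. At $(\pi,\pi)$ the first has form factor two and the second has form factor zero. The c(4×2) spots thus arise from the silicon buckling and are absent from the Sr occupation. Relative to the ideal clean surface, their kinematic intensity is at least $(1-2\theta)^2$ as $T\to0$.

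McKee et al. [1] reported a c(4×2) periodicity at 1/4 ML and attributed it to a surface silicide. AFSB found their best such silicide to lie 0.80 eV per Sr atom above the double chains. Results 3 and 4 show that fluctuating double chains produce this periodicity without additional silicon. We do not claim that this explains the experiment, since silicon is mobile at the growth temperatures used there.

The model has the following limits.

- It forbids silicon transport and buckling reversals, although the latter cost only 0.06 eV [2]. Vibrations are omitted.
- Equation (1) is a truncated expansion. In particular, it places all wider chains on the tie line between 1/4 and 1/2 ML.
- Straight and zig-zag chains are degenerate. This agrees with AFSB within their accuracy, but any bending energy would prevail at the lowest temperatures. Result 3 is the most sensitive to this, since it rests on the small scale $k_BTw$.

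Within the model, we have not located the temperature at which the c(4×2) order melts. Nor have we decided whether single and double chains segregate between 1/6 and 1/4 ML.

## VIII. CONCLUSIONS

The building rules for Sr on Si(001) define a hard-square gas of double vacancies. With interactions fixed by published first-principles energies, we have classified its ground states and extended the phase diagram below half a monolayer to low positive temperatures. The entropy and the isotherms follow in closed form, and the chain directions at 1/6 and 1/4 ML obey free-fermion statistics.

The main change to the earlier diagram is a c(4×2) ordered phase that extends from 1/4 ML to arbitrarily close to 1/2 ML. Its existence depends only on the inequalities (2), and it can be sought by diffraction on surfaces prepared without silicon transport.
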